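# A short proof of the uniform convergence rate in locally stationary nonparametric regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Vogt's theorem on the uniform convergence rate of the Nadaraya–Watson estimator for locally stationary, strongly mixing data. The proof needs no coupling, no exponential tail inequality for mixing arrays and no approximation on a fine grid. The stochastic part is controlled by a telescoping sum of logarithms and an integration by parts. The bias is controlled by a single comparison lemma. As a by-product, the required mixing rate no longer depends on the number of regressors.

## 1. Introduction

Many time series look stationary over short stretches, although their law drifts in the long run. The locally stationary processes of Dahlhaus [5] formalize this behavior. Vogt [21] developed kernel regression for such data in the model

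$$
Y_{t,T}=m\Big(\frac tT,X_{t,T}\Big)+\varepsilon_{t,T},\qquad \mathbb E[\varepsilon_{t,T}\mid X_{t,T}]=0,\qquad t=1,\dots,T, \tag{1}
$$

where $Y_{t,T}$ is real and $X_{t,T}$ takes values in $\mathbb R^d$, $d\ge1$. His main result, Theorem 4.2 of [21], is a uniform convergence rate for the Nadaraya–Watson (NW) estimator of $m$. It rests on a uniform bound for kernel averages, his Theorem 4.1. In this paper, we prove both theorems from first principles.

For the stochastic part, Vogt adapts the argument of Hansen [10]; see Kristensen [12] for a related extension to heterogeneous data. One truncates the variables, lays down a grid much finer than the bandwidth, and bounds the oscillation between grid points with a second kernel. At each grid point, one applies the exponential inequality of Liebscher [14], which builds on a coupling theorem of Rio [20]. For the bias, Vogt introduces a cut-off kernel, splits the expectation into four terms and uses two lemmas on Riemann sums.

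Later work keeps these tools. Li and Li [13] use the same bias decomposition in a model with locally stationary errors. Park [17] treats local linear estimators under Vogt's mixing and bandwidth conditions. Matsuoka and Torrent [15] handle fixed designs with the Liebscher–Rio inequality.

Our proof is based on three observations.

1. The expected maximum of finitely many mixing sums can be bounded directly. The increments of a soft maximum involve the past only through weights in $[0,1]$, so the simplest covariance inequality applies (Lemma A.2).
2. By an integration by parts, the supremum of a kernel average is bounded by averages of maxima over shifted lattices. The mesh is the bandwidth itself, and there is no remainder term.
3. The observation $X_{t,T}$ can be compared with its stationary approximation at every rescaled time in $(\frac{t-1}T,\frac tT]$. One estimate then covers both the nonstationarity and the discreteness of time (Lemma B.1).

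Several ingredients are borrowed. Truncation and alternating blocks are classical, and our variance bound is a version of Theorem 1 in [10]. Lemma A.1 contains the covariance inequalities of Ibragimov [11] and Davydov [6], proved through Hoeffding's identity as in Rio [19]. Soft maxima are a standard tool [3], and the telescoping argument comes from the analysis of exponential weights [4]. We have not found Lemma A.2 in the literature, where such bounds are usually deduced from tail inequalities; see, for example, Section 3 of Dedecker et al. [7].

The integration by parts is the Sobolev-type device in Gallagher's proof of the large sieve [9, 16]. Parzen [18], Bierens [2] and Andrews [1] also remove a supremum by an integral representation of the kernel. They use Fourier inversion, which gives a slower rate. The use of $\min\{1,y\}\le y^r$ in the bias is taken from [21].

Section 2 recalls the definitions, and Section 3 states the results and compares them with those of [21]. The proofs are in Appendices A and B. They invoke none of the results cited above.

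## 2. Local stationarity and mixing

We use Vogt's notion of local stationarity. For vectors, $\|\cdot\|$ is the maximum norm; another norm would only change constants.

**Definition 2.1.** The array $\{X_{t,T}\}$ is *locally stationary* if there are constants $\rho>0$ and $C<\infty$ with the following property. For every $u\in[0,1]$, some strictly stationary process $\{X_t(u)\}$ with marginal density $f(u,\cdot)$ satisfies

$$
\|X_{t,T}-X_t(u)\|\le\Big(\Big|\frac tT-u\Big|+\frac1T\Big)U_{t,T}(u)\quad\text{a.s.},
$$

where $U_{t,T}(u)\ge0$ and $\mathbb E[U_{t,T}(u)^\rho]\le C$ for all $t,T$.

Throughout, $r=\min\{\rho,1\}$. For two $\sigma$-fields, put

$$
\alpha(\mathcal F,\mathcal F')=\sup_{F\in\mathcal F,\,F'\in\mathcal F'}\big|\mathbb P(F\cap F')-\mathbb P(F)\mathbb P(F')\big|.
$$

The mixing coefficients of an array $\{V_{t,T}\}$ are

$$
\alpha(k)=\sup_{t,T:\,1\le t\le T-k}\alpha\big(\sigma(V_{i,T}:1\le i\le t),\ \sigma(V_{i,T}:t+k\le i\le T)\big).
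$$

The array is *$\alpha$-mixing* if $\alpha(k)\to0$; see [8] for background.

## 3. Kernel estimation

### 3.1. Estimation procedure

We treat rescaled time as an extra coordinate and write

$$
D=d+1,\qquad z=(u,x),\qquad Z_{t,T}=\Big(\frac tT,X_{t,T}\Big),\qquad \mathbf K(w)=\prod_{j=0}^dK(w^j),
$$

where $K$ is a kernel on $\mathbb R$. For a bandwidth $h=h_T\to0$ and a real array $W=\{W_{t,T}\}$, define the kernel average

$$
\hat\psi_W(z)=\frac1{Th^D}\sum_{t=1}^T\mathbf K\Big(\frac{z-Z_{t,T}}h\Big)W_{t,T}.
$$

The NW estimator is $\hat m=\hat\psi_Y/\hat\psi_1$, with an arbitrary value where the denominator vanishes.

### 3.2. Assumptions

The conditions and their labels are those of [21].

- **(C1)** $\{X_{t,T}\}$ is locally stationary.
- **(C2)** The partial derivative of $f$ in $u$ exists and is continuous on $[0,1]\times\mathbb R^d$.
- **(C3)** $\{X_{t,T},\varepsilon_{t,T}\}$ is $\alpha$-mixing.
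- **(C4)** The partial derivatives of $f$ in $x$ exist and are continuous on $[0,1]\times\mathbb R^d$.
- **(C5)** $m$ is twice continuously differentiable on $[0,1]\times\mathbb R^d$.
- **(C6)** The kernel $K$ is symmetric, bounded and Lipschitz, and it vanishes outside $[-C_1,C_1]$.

As usual, a kernel integrates to one, a convention that is implicit in [21]. It may take negative values. The conditions on an array $W$ are as follows.

- **(K1)** $\sup_{t,T}\mathbb E|W_{t,T}|^s<\infty$ for some $s>2$.
- **(K2)** The mixing coefficients of $\{X_{t,T},W_{t,T}\}$ satisfy $\alpha(k)\le Ak^{-\beta}$ with $A<\infty$ and $\beta>\frac{2s-2}{s-2}$.
- **(K3)** For every compact subset of $\mathbb R^d$ there are $C<\infty$ and $l^*\in\mathbb N$ such that, for all $x,x'$ in that set, all $t,T$ and all $l\ge l^*$,

$$
\begin{gathered}
f_{X_{t,T}}(x)\le C,\qquad \mathbb E\big[|W_{t,T}|^s\mid X_{t,T}=x\big]\,f_{X_{t,T}}(x)\le C,\\
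\mathbb E\big[|W_{t,T}W_{t+l,T}|\mid X_{t,T}=x,\ X_{t+l,T}=x'\big]\,f_{X_{t,T},X_{t+l,T}}(x,x')\le C.
\end{gathered}
$$

Here $f_{X_{t,T}}$ and $f_{X_{t,T},X_{t+l,T}}$ denote the densities of the indicated variables.

### 3.3. Uniform convergence rates for kernel averages

Fix a compact set $S\subset\mathbb R^d$ and let

$$
a_T=\sqrt{\frac{\log T}{Th^{d+1}}},\qquad \theta^*=1-\frac2s-\frac4{\beta+1}.
$$

**Theorem 3.1.** *Let (K1)–(K3) and (C6) hold, and suppose that*

$$
\frac{\log T}{T^{\theta^*}h^{d+1}}=O(1). \tag{2}
$$

*Then*

$$
\mathbb E\sup_{z\in[0,1]\times S}\big|\hat\psi_W(z)-\mathbb E\hat\psi_W(z)\big|=O(a_T). \tag{3}
$$

This contains Theorem 4.1 of [21]. That theorem states that the supremum is $O_p(a_T)$ if

$$
\beta>\frac{2+s(d+2)}{s-2},\qquad \frac{\phi_T\log T}{T^\theta h^{d+1}}=o(1),\qquad \theta=\frac{\beta(1-2/s)-2/s-d-2}{\beta+2-d}, \tag{4}
$$

where $\phi_T\to\infty$ slowly. Under (4) we have $0<\beta+2-d\le\beta+1$, and therefore

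$$
1-\theta=\frac{4+2(\beta+1)/s}{\beta+2-d}\ \ge\ \frac4{\beta+1}+\frac2s=1-\theta^*.
$$

Thus $\theta\le\theta^*$, and (4) implies (2). Moreover, (2) can be met whenever $\beta>\frac{3s+2}{s-2}$, whatever the dimension $d$.

### 3.4. Uniform convergence rates for NW estimates

Let $I_h=[C_1h,1-C_1h]$.

**Theorem 3.2.** *Let (C1)–(C6) hold, and let (K1)–(K3) hold for $W_{t,T}=1$ and for $W_{t,T}=\varepsilon_{t,T}$. Suppose that $\inf_{[0,1]\times S}f>0$, that (2) holds, and that*

$$
b_T:=\frac1{T^rh^{d+r}}=o(1).
$$

*Then*

$$
\sup_{u\in I_h,\,x\in S}|\hat m(u,x)-m(u,x)|=O_p\bigg(\sqrt{\frac{\log T}{Th^{d+1}}}+\frac{h^{1-r}}{T^rh^d}+h^2\bigg). \tag{5}
$$

Theorem 4.2 of [21] assumes (4), with $\phi_T=\log\log T$, in place of (2). Its conclusion is (5) without the factor $h^{1-r}\le1$. It is therefore a consequence of Theorem 3.2.

**Remark 3.1.** In (K2), $\beta$ is a real number. A comment in [21] also allows "$\beta=\infty$", meaning geometric mixing and $\theta=1-2/s$. We cover this reading at the end of Appendix A, under the standing assumption of [21] that $h\le CT^{-\delta}$ for some $\delta>0$. With $\theta^*=1-2/s$, the supremum in (3) is then still $O_p(a_T)$. This is all that the proof of Theorem 3.2 uses.

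## 4. Concluding remarks

We have derived the uniform rate of the NW estimator in model (1) by elementary means. The asymptotic normality theorem of [21] and its results on autoregressive and additive models are separate statements, which we have not revisited.

The improvement in the mixing condition comes from the coarser lattice. A covering argument uses about $(a_Th)^{-D}$ points and pays a mixing error at each of them. Our lattices have about $h^{-D}$ points, which is $O(T)$ in every dimension.

## Appendix A

This appendix proves Theorem 3.1. From now on we drop the index $T$ from the random variables. We take $T$ so large that $h\le1$ and $Th^D\ge1$, which (2) permits. Constants $C$ may change from line to line. They never depend on $T$, on time indices or on the points at which a kernel average is evaluated.

### Preliminaries

**Lemma A.1.** *Let $V,V'$ be real random variables with $\alpha(\sigma(V),\sigma(V'))\le\eta$.*

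*(i) If $0\le V\le c$ and $0\le V'\le c'$, then $|\operatorname{Cov}(V,V')|\le cc'\eta$.*

*(ii) If $\mathbb E|V|^s\le\mu$ and $\mathbb E|V'|^s\le\mu$ with $s>2$, then $|\operatorname{Cov}(V,V')|\le\frac{4s}{s-2}\,\eta^{1-2/s}\mu^{2/s}$.*

*Proof.* For $V,V'\ge0$, Fubini's theorem gives

$$
\operatorname{Cov}(V,V')=\int_0^\infty\!\!\int_0^\infty\big[\mathbb P(V>y,V'>y')-\mathbb P(V>y)\mathbb P(V'>y')\big]\,dy\,dy'.
$$

The integrand is at most $\min\{\eta,\mathbb P(V>y),\mathbb P(V'>y')\}$ in absolute value. This proves (i). In case (ii), Markov's inequality bounds the absolute value of the double integral by

$$
\int_0^\infty2y\min\{\eta,\mu y^{-s}\}\,dy=\frac s{s-2}\,\eta^{1-2/s}\mu^{2/s}.
$$

For signed variables, split into positive and negative parts. ∎

**Lemma A.2.** *Let $B_j=(B_{j,1},\dots,B_{j,N})$, $j=1,\dots,M$, be centered random vectors with $|B_{j,q}|\le1$. Suppose that $\alpha(\sigma(B_1,\dots,B_{j-1}),\sigma(B_j))\le\eta$ for all $j$. Then*

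$$
\mathbb E\max_q\Big|\sum_{j=1}^MB_{j,q}\Big|\le\log(2N)+\max_q\sum_{j=1}^M\mathbb EB_{j,q}^2+2eMN\eta.
$$

*Proof.* Append the coordinates $-B_{j,q}$. There are now $2N$ coordinates, and the absolute value can be dropped. Define

$$
R_{j,q}=\frac{e^{B_{j,q}}}{\mathbb Ee^{B_{j,q}}},\qquad \Phi_j=\sum_q\prod_{i\le j}R_{i,q},\qquad p_{j,q}=\frac1{\Phi_{j-1}}\prod_{i<j}R_{i,q},
$$

so that $\Phi_0=2N$. We have $\mathbb ER_{j,q}=1$, and $0<R_{j,q}\le e$ by Jensen's inequality. The weights $p_{j,q}$ are positive, sum to one over $q$, and depend only on $B_1,\dots,B_{j-1}$.

Since $\Phi_j/\Phi_{j-1}=\sum_qp_{j,q}R_{j,q}$, the inequality $\log y\le y-1$ and Lemma A.1(i) give

$$
\mathbb E\log\frac{\Phi_j}{\Phi_{j-1}}\le\sum_q\mathbb E\big[p_{j,q}(R_{j,q}-1)\big]=\sum_q\operatorname{Cov}(p_{j,q},R_{j,q})\le2eN\eta.
$$

Summing over $j$ yields $\mathbb E\log\Phi_M\le\log(2N)+2eMN\eta$.

Finally, $e^y\le1+y+y^2$ for $|y|\le1$, so $\log\mathbb Ee^{B_{j,q}}\le\mathbb EB_{j,q}^2$. Hence, for every $q$,

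$$
\sum_jB_{j,q}=\log\prod_jR_{j,q}+\sum_j\log\mathbb Ee^{B_{j,q}}\le\log\Phi_M+\sum_j\mathbb EB_{j,q}^2.
$$

Take the maximum over $q$ and then the expectation. ∎

### Proof of Theorem 3.1

Choose the truncation level $\tau=T^{1/s}$ and the block length $n=\lceil T^{2/(\beta+1)}\rceil$. Condition (2) says precisely that $a_TT^{1/s+2/(\beta+1)}$ is bounded. Together with (K2), this gives

$$
a_T\tau n\le C,\qquad T^2\alpha(n)\le Cn,\qquad n\le T. \tag{A.1}
$$

We repeatedly use the identity $Th^Da_T^2=\log T$.

**Truncation.** By (K1) and (A.1), the variables $W_tI(|W_t|>\tau)$ contribute at most

$$
\frac C{Th^D}\sum_t\mathbb E\big[|W_t|I(|W_t|>\tau)\big]\le\frac{CT\tau^{1-s}}{Th^D}=\frac{C\tau a_T^2}{\log T}\le Ca_T
$$

to the left-hand side of (3). The variables $W_tI(|W_t|\le\tau)$ satisfy (K1)–(K3) with unchanged constants. We may thus assume that $|W_t|\le\tau$.

Let $Q=[-C_1,C_1]^D$. Let $\Gamma\subset\mathbb R^D$ be a fixed compact cube containing all points within distance one of $[0,1]\times S$. For a bounded Borel function $G$ that vanishes outside $Q$, put

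$$
\xi_t(z)=G\Big(\frac{z-Z_t}h\Big)W_t,\qquad \Delta_G(z)=\sum_{t=1}^T\big(\xi_t(z)-\mathbb E\xi_t(z)\big).
$$

Only $2^D$ fixed functions $G$ will occur, so constants may depend on $G$.

**Covariances.** Fix $z\in\Gamma$ and write $\xi_t=\xi_t(z)$. This variable vanishes unless $X_t$ lies in a cube of side $2C_1h$, which is contained in a fixed compact set. By (K3) and the bound $|W_t|^p\le1+|W_t|^s$,

$$
\mathbb E|\xi_t|^p\le Ch^d\quad(p=1,2,s),\qquad \mathbb E|\xi_t\xi_{t+l}|\le Ch^{2d}\quad(l\ge l^*).
$$

For $0\le l<l^*$, the Cauchy–Schwarz inequality gives $|\operatorname{Cov}(\xi_t,\xi_{t+l})|\le Ch^d$. For $l\ge l^*$, the last display and Lemma A.1(ii) give

$$
|\operatorname{Cov}(\xi_t,\xi_{t+l})|\le C\min\big\{h^{2d},\ \alpha(l)^{1-2/s}h^{2d/s}\big\}\le Ch^d\alpha(l)^{(s-2)/(2s-2)}.
$$

Here we bounded the minimum by the geometric mean with weights $\frac{s-2}{2s-2}$ and $\frac s{2s-2}$. The last factor is summable in $l$ by (K2). Also, $\xi_t$ is identically zero for all but at most $2C_1Th+1\le CTh$ values of $t$. Consequently,

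$$
\sum_{t,t'}|\operatorname{Cov}(\xi_t,\xi_{t'})|\le CTh^D. \tag{A.2}
$$

**Finitely many points.** Let $z_1,\dots,z_N\in\Gamma$ be nonrandom, with $N\le CT$. Divide $\{1,\dots,T\}$ into $M\le2T/n$ consecutive blocks $J_1,\dots,J_M$ of length $n$, the last possibly shorter. Set

$$
B_{j,q}=c\,a_T\sum_{t\in J_j}\big(\xi_t(z_q)-\mathbb E\xi_t(z_q)\big).
$$

By (A.1), a sufficiently small constant $c>0$ ensures that $|B_{j,q}|\le1$. By (A.2) and (A.1),

$$
\sum_j\mathbb EB_{j,q}^2\le Ca_T^2Th^D=C\log T,\qquad MN\alpha(n)\le C.
$$

Apply Lemma A.2 with $\eta=\alpha(n)$, once to the odd blocks and once to the even blocks. Adding the two bounds gives

$$
\mathbb E\max_{q\le N}|\Delta_G(z_q)|\le\frac{C\log T}{a_T}=CTh^Da_T. \tag{A.3}
$$

**The supremum.** Being Lipschitz, $K$ is absolutely continuous. Choose a bounded Borel version of $K'$ that vanishes outside $[-C_1,C_1]$. Integration by parts shows that, for every $v\in\mathbb R$,

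$$
K(v)=\int_0^1\big[K(v+w)-(1-w)K'(v+w)\big]\,dw.
$$

Multiplying these identities over the $D$ coordinates, we obtain

$$
\mathbf K(v)=\sum_G\int_{[0,1]^D}c_G(w)\,G(v+w)\,dw,\qquad v\in\mathbb R^D.
$$

The sum runs over the $2^D$ product functions $G$ with a factor $K$ or $K'$ in each coordinate, and $|c_G|\le1$. Insert $v=(z-Z_t)/h$, multiply by $W_t$, subtract expectations and sum over $t$. This gives

$$
|\Delta_{\mathbf K}(z)|\le\sum_G\int_{[0,1]^D}|\Delta_G(z+hw)|\,dw. \tag{A.4}
$$

For $y\in\mathbb R^D$, let $H_G(y)$ be the maximum of $|\Delta_G|$ over the finite set $\Gamma\cap h(y+\mathbb Z^D)$. This set has at most $Ch^{-D}\le CT$ points. Hence (A.3) gives $\mathbb EH_G(y)\le CTh^Da_T$, uniformly in $y$.

For $z\in[0,1]\times S$, the point $z+hw$ in (A.4) lies in $\Gamma$, so the integrand is at most $H_G(z/h+w)$. Since $H_G$ has period one in each coordinate, its integral over $z/h+[0,1]^D$ does not depend on $z$. Therefore

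$$
\sup_{z\in[0,1]\times S}|\Delta_{\mathbf K}(z)|\le\sum_G\int_{[0,1]^D}H_G(w)\,dw.
$$

Taking expectations and dividing by $Th^D$ proves (3). ∎

### The limiting case in Remark 3.1

Suppose that $\alpha(k)\le A\gamma^k$ with $0<\gamma<1$, that $h\le CT^{-\delta}$, and that $a_TT^{1/s}\le C$. The last condition is (2) with $\theta^*=1-2/s$. Take

$$
n=\lceil2\log T/\log(1/\gamma)\rceil,\qquad \tau=T^{1/s}/n.
$$

Then $\alpha(n)\le AT^{-2}$ and (A.1) holds for large $T$. Only the truncation step has to be changed.

Let $W_t'=W_tI(|W_t|>\tau)$. By (K3), $|\mathbb E\hat\psi_{W'}|\le C\tau^{1-s}\le CT^{-1/2}\le Ca_T$ on $[0,1]\times S$. If $t'-t\ge n$, then by (K1),

$$
\mathbb P(W_t'\ne0,\ W_{t'}'\ne0)\le C\tau^{-2s}+\alpha(n)\le Cn^{2s}T^{-2}.
$$

There are at most $CT^2h$ pairs with $n\le t'-t\le2C_1Th$, and $hn^{2s}\to0$. So, with probability tending to one, the sum defining $\hat\psi_{W'}(z)$ has at most $n$ nonzero terms, simultaneously for all $z$. Since $\max_t|W_t|=O_p(T^{1/s})$ by (K1),

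$$
\sup_z|\hat\psi_{W'}(z)|=O_p\Big(\frac{nT^{1/s}}{Th^D}\Big)=O_p\big(a_T^2T^{1/s}\big)=O_p(a_T).
$$

This replaces the truncation step. ∎

## Appendix B

This appendix proves Theorem 3.2. One lemma gives the expectations of both the numerator and the denominator of the estimator.

**Lemma B.1.** *Assume (C1), (C2) and (C4). Let $G:\mathbb R^D\to\mathbb R$ be Lipschitz with constant $L$ and vanish outside $Q$. Then, for all $z=(u,x)\in I_h\times\mathbb R^d$,*

$$
\bigg|\frac1{Th^D}\sum_{t=1}^T\mathbb E\,G\Big(\frac{z-Z_t}h\Big)-\int_QG(w)f(z-hw)\,dw\bigg|\le CLb_T,
$$

*where $C$ does not depend on $G$.*

*Proof.* For $v\in(0,1]$, put $t(v)=\lceil Tv\rceil$ and $\tilde Z(v)=(v,X_{t(v)}(v))$. The variable $X_{t(v)}(v)$ has density $f(v,\cdot)$, and $z-hQ\subset[0,1]\times\mathbb R^d$. Hence the two terms to be compared are exactly

$$
\frac1{h^D}\int_0^1\mathbb E\,G\Big(\frac{z-Z_{t(v)}}h\Big)\,dv\qquad\text{and}\qquad\frac1{h^D}\int_0^1\mathbb E\,G\Big(\frac{z-\tilde Z(v)}h\Big)\,dv.
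$$

For each $v$, (C1) gives $\|Z_{t(v)}-\tilde Z(v)\|\le(1+2U_{t(v),T}(v))/T$ almost surely. Thus $\mathbb E\|Z_{t(v)}-\tilde Z(v)\|^r\le CT^{-r}$. Because $G$ vanishes outside $Q$, we have $|G|\le CL$, and so

$$
|G(w)-G(w')|\le CL\min\{1,\|w-w'\|\}\le CL\|w-w'\|^r.
$$

The two integrands therefore differ by at most $CL(Th)^{-r}$. Both vanish unless $|v-u|\le C_1h+1/T$, and $1/T\le h$. The two terms thus differ by at most $CLh^{1-D}(Th)^{-r}=CLb_T$. ∎

### Proof of Theorem 3.2

All estimates below are uniform in $z\in I_h\times S$. By (C2), (C4) and (C5), the functions $f$, $m$ and $\nabla m$ are bounded and Lipschitz on every compact box in $[0,1]\times\mathbb R^d$.

Put $V_t=m(Z_t)\,I(X_t\in S+[-C_1,C_1]^d)$. The indicator equals one whenever the kernel weight at $z$ is nonzero. Hence, where $\hat\psi_1(z)\neq0$,

$$
\hat m(z)-m(z)=\frac{\hat g(z)}{\hat\psi_1(z)},\qquad \hat g(z)=\hat\psi_\varepsilon(z)+\hat\psi_V(z)-m(z)\hat\psi_1(z).
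$$

**(i) Stochastic part.** The $V_t$ are uniformly bounded functions of $X_t$, so they inherit (K1)–(K3) from the array $W=1$. Theorem 3.1, applied to $\varepsilon$, $V$ and $1$, yields

$$
\hat g-\mathbb E\hat g=O_p(a_T),\qquad \hat\psi_1-\mathbb E\hat\psi_1=O_p(a_T).
$$

**(ii) Denominator.** Lemma B.1 with $G=\mathbf K$ gives $\mathbb E\hat\psi_1(z)=f(z)+O(h+b_T)$. Since $a_T$, $b_T$ and $h$ tend to zero, (i) shows that

$$
\inf_{I_h\times S}\hat\psi_1\ge\tfrac12\inf_{[0,1]\times S}f>0
$$

with probability tending to one.

**(iii) Bias.** Define $G_z(w)=\mathbf K(w)\{m(z-hw)-m(z)\}$ for $w\in Q$, and $G_z(w)=0$ otherwise. On $Q$, the factor in braces is bounded by $Ch$ and has Lipschitz constant at most $Ch$. As $\mathbf K$ is Lipschitz and vanishes on the boundary of $Q$, the function $G_z$ is Lipschitz on $\mathbb R^D$ with constant $Ch$.

By (1), $\mathbb E\hat\psi_\varepsilon=0$. Lemma B.1 with $G=G_z$ therefore gives

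$$
\mathbb E\hat g(z)=\int_Q\mathbf K(w)\{m(z-hw)-m(z)\}f(z-hw)\,dw+O(hb_T).
$$

For $w\in Q$, Taylor's formula yields

$$
\{m(z-hw)-m(z)\}f(z-hw)=-hf(z)\,\nabla m(z)^\top w+O(h^2).
$$

The linear term integrates to zero against $\mathbf K$, because $K$ is symmetric. Thus $\mathbb E\hat g(z)=O(h^2+hb_T)$.

Combining (i)–(iii), we get

$$
\sup_{I_h\times S}|\hat m-m|=O_p(a_T+hb_T+h^2).
$$

Since $hb_T=h^{1-r}/(T^rh^d)$, this is (5). ∎

## References

[1] Andrews, D. W. K. (1995). Nonparametric kernel estimation for semiparametric models. *Econometric Theory* **11** 560–596.

[2] Bierens, H. J. (1983). Uniform consistency of kernel estimators of a regression function under generalized conditions. *J. Amer. Statist. Assoc.* **78** 699–707.

[3] Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities*. Oxford Univ. Press.

[4] Cesa-Bianchi, N. and Lugosi, G. (2006). *Prediction, Learning, and Games*. Cambridge Univ. Press.

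[5] Dahlhaus, R. (1997). Fitting time series models to nonstationary processes. *Ann. Statist.* **25** 1–37.

[6] Davydov, Yu. A. (1968). Convergence of distributions generated by stationary stochastic processes. *Theory Probab. Appl.* **13** 691–696.

[7] Dedecker, J., Kroll, M., Merlevède, F. and Wendler, M. (2026). The empirical process of strongly mixing data. arXiv:2612.26461.

[8] Doukhan, P. (1994). *Mixing: Properties and Examples*. Springer.

[9] Gallagher, P. X. (1967). The large sieve. *Mathematika* **14** 14–20.

[10] Hansen, B. E. (2008). Uniform convergence rates for kernel estimation with dependent data. *Econometric Theory* **24** 726–748.

[11] Ibragimov, I. A. (1962). Some limit theorems for stationary processes. *Theory Probab. Appl.* **7** 349–382.

[12] Kristensen, D. (2009). Uniform convergence rates of kernel estimators with heterogeneous dependent data. *Econometric Theory* **25** 1433–1445.

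[13] Li, J. and Li, T. (2020). Some theoretical results concerning time-varying nonparametric regression with local stationary regressors and error. arXiv:2010.12895.

[14] Liebscher, E. (1996). Strong convergence of sums of α-mixing random variables with applications to density estimation. *Stochastic Process. Appl.* **65** 69–80.

[15] Matsuoka, D. H. and Torrent, H. da S. (2026). Uniform convergence of kernel averages under fixed design with heterogeneous dependent data. arXiv:2603.04681.

[16] Montgomery, H. L. (1978). The analytic principle of the large sieve. *Bull. Amer. Math. Soc.* **84** 547–567.

[17] Park, J. (2025). Transfer learning and locally linear regression for locally stationary time series. arXiv:2511.12948.

[18] Parzen, E. (1962). On estimation of a probability density function and mode. *Ann. Math. Statist.* **33** 1065–1076.

[19] Rio, E. (1993). Covariance inequalities for strongly mixing processes. *Ann. Inst. H. Poincaré Probab. Statist.* **29** 587–597.

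[20] Rio, E. (1995). The functional law of the iterated logarithm for stationary strongly mixing sequences. *Ann. Probab.* **23** 1188–1203.

[21] Vogt, M. (2012). Nonparametric regression for locally stationary time series. *Ann. Statist.* **40** 2601–2633. arXiv:1302.4198.
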